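\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\LASIP}{\mathrm{ASIP}_{\mathsf L}}
\newcommand{\RASIP}{\mathrm{ASIP}_{\mathsf R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}

\begin{document}
\title[The Askey--Wilson duality of dynamic ASIP]
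{An elementary proof of the Askey--Wilson duality of the Dynamic Asymmetric Inclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Wagenaar's duality between the left and right dynamic
asymmetric inclusion processes, whose duality function is a nested product of
Askey--Wilson polynomials. On each bond both generators factor through the same
discrete gradient. This reduces the duality to a first-order identity, which follows
by regrouping four terms. The proof uses only finite sums and relies on no outside result.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to prove the main duality of the dynamic asymmetric inclusion
process (dynamic ASIP) directly from its jump rates. The process was introduced by
Wagenaar \cite{W}. It extends the ASIP of Carinci, Giardin\`a, Redig and Sasamoto
\cite{CGRS} by letting the rates depend on a height function, as in Borodin's dynamic
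ASEP \cite{Bo}. It has a left and a right version, and \cite[Theorem 2.9]{W} states that
these are dual, with a nested product of Askey--Wilson polynomials as duality function.
A hierarchy of dualities of inclusion processes descends from this theorem by taking limits.

Orthogonal polynomials occur as duality functions for many particle systems.
Franceschini and Giardin\`a \cite{FG} treated symmetric processes by computing with
recurrence relations and raising and lowering operators. For asymmetric processes,
Carinci, Franceschini and Groenevelt \cite{CFG} found nested products of $q$-Krawtchouk
and $q$-Meixner polynomials. Borodin and Corwin \cite{BC} proved a duality between dynamic
ASEP and ASEP, and Groenevelt and Wagenaar \cite{GW1} obtained $q$-Racah duality
functions for a higher spin version of dynamic ASEP.

The only earlier proof of the Askey--Wilson duality that we know is the one in \cite{W},
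which follows the algebraic method of \cite{GW1}. It first shows that dynamic ASIP is
dual to ASIP. For this, the Casimir of $\mathcal U_q(\mathfrak{su}(1,1))$ is rewritten by
a relation of the Askey--Wilson algebra, and a nine-term recurrence for bivariate
Al-Salam--Chihara polynomials is taken from \cite{Gr}. Two such dualities are then
composed by the scalar-product method \cite{CFGGR}. That step uses orthogonality relations
and dominated convergence to handle the unbounded generator, an infinite summation formula
from \cite{Gr}, and analytic continuation in two parameters. The rational duality
functions found later in \cite{GW2} also come from the scalar-product method. Our proof
needs none of these ingredients.

The argument runs as follows. It suffices to consider two sites. There the generators
factor as $L^\sL=-B^\sL\nabla$ and $L^\sR=-B^\sR\nabla$, where $\nabla$ compares the two
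ways of adding a particle and $B^\sL$, $B^\sR$ remove one. Let $P(\zeta,\xi)$ be the
proposed duality function. We show that a single function $Q$ satisfies
\begin{equation}\label{eq:idea}
 \nabla_\zeta P=B^\sR_\xi Q\qquad\text{and}\qquad \nabla_\xi P=B^\sL_\zeta Q,
\end{equation}
where a subscript names the variable that is acted on. Both sides of the duality relation
then equal $-B^\sL_\zeta B^\sR_\xi Q$. Up to a simple factor, $Q$ is $P$ itself with both
site parameters raised by one. The two equations are mirror images, so only one needs a proof.

The new ingredient is \eqref{eq:idea}. The one-variable contiguous relations behind it are
known; see Kalnins and Miller \cite{KM} and, for the Christoffel and Geronimus type used
here, \cite{KJ,CMVZ}. We include their proofs. Factoring a second-order difference operator
through shifted parameters is the classical factorization method. In spirit our approach
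is close to \cite{FG}, and to Rosengren's treatment of $6j$-symbols without quantum
groups \cite{Ro}.

\subsection{Outlook}
Our proof takes the rates and the duality function as given, whereas the quantum algebra
also explains how to find them. We do not revisit the results of \cite{W} on orthogonality,
reversibility and diffusion limits. A natural question is whether the rational duality
functions of \cite{GW2} satisfy an analogue of \eqref{eq:idea}.

\subsection{Outline of the paper}
Section \ref{sec:process} defines the processes, states the theorem and derives two
limiting cases. Section \ref{sec:AW} normalizes the duality function and proves the
contiguous relations. Section \ref{sec:proof} proves \eqref{eq:idea} and the theorem.
One classical symmetry of the Askey--Wilson polynomials is used along the way, and it is
proved in Appendix \ref{app:even}.

\subsection{Preliminaries and notations}
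A function $D$ is a duality function between two Markov processes with generators $L$ and
$\widehat L$ if $[LD(\cdot,\xi)](\zeta)=[\widehat LD(\zeta,\cdot)](\xi)$ for all states
$\zeta$ and $\xi$. We write $|\zeta|$ for the sum of the entries of a vector $\zeta$, and
$\zeta^\rev$ for the vector in reversed order. Our processes conserve the number of
particles, so a duality function may be multiplied by any function of $|\zeta|$ and $|\xi|$.

Fix $q>0$, $q\ne1$. For $a\in\C$ and $n\in\Z_{\geq0}$ put
\[
 [a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad [a]_n=[a][a+1]\cdots[a+n-1],\qquad
 [a]_{-n}=\frac1{[a-n]_n}.
\]
Expanding the products gives
\begin{equation}\label{eq:basic}
 [a+b][a-b]=[a]^2-[b]^2,\qquad [a][b]-[a-c][b-c]=[c][a+b-c].
\end{equation}
The symbols $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and ${}_{r+1}\varphi_r$ have their usual
meaning \cite{GR}. The two kinds of shifted factorials are related by
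\begin{equation}\label{eq:convert}
 (q^{2a};q^2)_n=(q^{-1}-q)^n\,q^{na+\binom n2}\,[a]_n,
\end{equation}
where $\binom t2=\frac12t(t-1)$ for any real $t$.

\section{Dynamic ASIP}\label{sec:process}
In this section we recall the two processes from \cite{W} and state their duality.

\subsection{Definition}
Let $\vec k\in\R_{>0}^M$ and $\lambda,\rho\in\R$. The height functions of configurations
$\zeta,\xi\in\Z_{\geq0}^M$ are
\[
 h_j^-=h_j^-(\zeta)=\lambda+\sum_{i=1}^j(2\zeta_i+k_i),\qquad
 h_j^+=h_j^+(\xi)=\rho+\sum_{i=j}^M(2\xi_i+k_i),
\]
so that $h_0^-=\lambda$ and $h_{M+1}^+=\rho$. Put $X_a=\Z_{\geq0}^M$ if $a>-1$, and
$X_a=\{\eta\in\Z_{\geq0}^M:2|\eta|+|\vec k|+a<0\}$ if $a\leq-1$. Let $\eta^{j,m}$ be the
result of moving one particle of $\eta$ from site $j$ to site $m$. All our generators have
the form
\begin{equation}\label{eq:gen}
 [Lf](\eta)=\sum_{j=1}^{M-1}\Big(C_j^+(\eta)\big(f(\eta^{j,j+1})-f(\eta)\big)
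 +C_{j+1}^-(\eta)\big(f(\eta^{j+1,j})-f(\eta)\big)\Big).
\end{equation}

\begin{definition}
The process $\LASIP(q,\vec k,\lambda)$ on $X_\lambda$ has the generator $L^\sL$ with rates
\begin{align*}
 C_j^{\sL,+}(\zeta)&=[\zeta_j][\zeta_{j+1}+k_{j+1}]\,
 \frac{[h_{j-1}^-+\zeta_j][h_j^-+\zeta_{j+1}]}{[h_j^-][h_j^--1]},\\
 C_{j+1}^{\sL,-}(\zeta)&=[\zeta_{j+1}][\zeta_j+k_j]\,
 \frac{[h_j^--\zeta_j][h_{j+1}^--\zeta_{j+1}]}{[h_j^-][h_j^-+1]}.
\end{align*}
The process $\RASIP(q,\vec k,\rho)$ on $X_\rho$ has the generator $L^\sR$ with rates
\begin{align*}
 C_j^{\sR,+}(\xi)&=[\xi_j][\xi_{j+1}+k_{j+1}]\,
 \frac{[h_j^+-\xi_j][h_{j+1}^+-\xi_{j+1}]}{[h_{j+1}^+][h_{j+1}^++1]},\\
 C_{j+1}^{\sR,-}(\xi)&=[\xi_{j+1}][\xi_j+k_j]\,
 \frac{[h_{j+1}^++\xi_j][h_{j+2}^++\xi_{j+1}]}{[h_{j+1}^+][h_{j+1}^+-1]}.
\end{align*}
\end{definition}

\begin{remark}\label{rem:rates}
These are the rates of \cite[Section 2.1]{W}, written with
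$1-q^{2a}=(q^{-1}-q)q^a[a]$. A jump from an empty site has rate zero. Apart from such
jumps, a denominator can vanish on $X_\lambda$ only if $h_j^-=\zeta_j=0$, and then the
quotient $[h_j^--\zeta_j]/[h_j^-]$ is read as $1$. Thus, for fixed $\zeta$, the rates are
continuous at every $\lambda$ with $\zeta\in X_\lambda$. The same applies to $\RASIP$.
\end{remark}

\subsection{Duality between the left and right processes}
For $x,y\in\Z_{\geq0}$ and $v\neq0$, define the 1-site duality function
\begin{align*}
 p_\AW(y,x;\lambda,\rho,v,k)={}&(vq^{\rho+\lambda+k+1};q^2)_x\,(vq^{-\rho-\lambda-k-1};q^{-2})_y\\
 &\times\rphis43{q^{-2y},\,q^{2y+2\lambda+2k},\,q^{-2x},\,q^{2x+2\rho+2k}}
 {q^{2k},\,vq^{\rho+\lambda+k+1},\,v^{-1}q^{\rho+\lambda+k+1}}{q^2,q^2}.
\end{align*}
The series stops at index $\min(x,y)$, so the prefactors cancel the denominators that
contain $v$. Hence $p_\AW$ is defined and continuous for all $\lambda$, $\rho$ and $v\ne0$.

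\begin{theorem}[{Wagenaar \cite[Theorem 2.9]{W}}]\label{thm:main}
Let $q>0$ with $q\neq1$, $\vec k\in\R_{>0}^M$, $\lambda,\rho\in\R$ and
$v\in\C\setminus\{0\}$. Then
\[
 P^v_\AW(\zeta,\xi)=\prod_{j=1}^Mp_\AW\big(\zeta_j,\xi_j;h_{j-1}^-(\zeta),h_{j+1}^+(\xi),v,k_j\big)
\]
satisfies, for all $\zeta\in X_\lambda$ and $\xi\in X_\rho$,
\begin{equation}\label{eq:main}
 [L^\sL P^v_\AW(\cdot,\xi)](\zeta)=[L^\sR P^v_\AW(\zeta,\cdot)](\xi).
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:AW} and \ref{sec:proof}.

\subsection{Limits to ASIP and dynamic SIP}
The process $\mathrm{ASIP}(q,\vec k)$ on $\Z_{\geq0}^M$ has the generator \eqref{eq:gen}
with rates
\[
 c_j^+=q^{\eta_j+k_j-\eta_{j+1}-1}[\eta_j][\eta_{j+1}+k_{j+1}],\qquad
 c_{j+1}^-=q^{\eta_j-\eta_{j+1}-k_{j+1}+1}[\eta_{j+1}][\eta_j+k_j].
\]
Its Al-Salam--Chihara duality with $\RASIP$ is the starting point of the proof in
\cite{W}. Here it is a consequence.

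\begin{corollary}[{\cite[Theorem 2.6]{W}}]
The processes $\mathrm{ASIP}(q,\vec k)$ and $\RASIP(q,\vec k,\rho)$ have the duality function
\[
 P_\sR(\eta,\xi)=\prod_{j=1}^Mq^{-\eta_j(k_1+\dots+k_j+h_{j+1}^++\frac12)}
 \rphis32{q^{-2\eta_j},\,q^{-2\xi_j},\,q^{2\xi_j+2h_{j+1}^++2k_j}}{q^{2k_j},\,0}{q^2,q^2}.
\]
\end{corollary}

\begin{proof}
Take $v=1$ and $\zeta=\eta$ in \eqref{eq:main}, and let $q^\lambda\to0$. Eventually
$\eta\in X_\lambda$, and $C_j^{\sL,\pm}\to c_j^\pm$ because
$[\lambda+a]/[\lambda+b]\to q^{b-a}$. At site $j$, the ${}_4\varphi_3$ tends to the
${}_3\varphi_2$ above and the first prefactor tends to $1$. The second prefactor,
multiplied by $(-q^\lambda)^{\eta_j}$, tends to
\[
 q^{-\eta_j(2\eta_1+\dots+2\eta_{j-1}+\eta_j)}\,q^{-\eta_j(k_1+\dots+k_j+h_{j+1}^+)}.
\]
Therefore $(-q^\lambda)^{|\eta|}P^1_\AW\to q^{\frac12|\eta|-|\eta|^2}P_\sR$.
\end{proof}

\begin{remark}
Letting $q\to1$ replaces $[a]$ by $a$, both in the rates and in the normalized function
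\eqref{eq:P} below (with $u$ fixed). This gives the duality of dynamic SIP in terms of
Wilson polynomials \cite[Section 2.5]{W}.
\end{remark}

\section{Askey--Wilson polynomials}\label{sec:AW}
From now on we write $v=q^{2u}$ with $u\in\C$, and we assume that the parameters are
\emph{generic}: $v\notin\R_{>0}$, and no value of the height functions is an integer.
Then $[t\pm u]\neq0$ for real $t$, and no denominator below vanishes. We will prove
\eqref{eq:main} for generic parameters and \emph{all} $\zeta,\xi\in\Z_{\geq0}^M$, whatever
the signs of the rates. Generic $(\lambda,\rho,v)$ are dense, so Theorem \ref{thm:main}
then follows from Remark \ref{rem:rates} and the continuity of $p_\AW$.

\subsection{A symmetric normalization}
With $s=\frac12(\lambda+\rho+k+1)$, put
\begin{equation}\label{eq:P}
\begin{split}
 p(y,x;\lambda,\rho,k)&=[s+u]_x[s-u]_y\sum_{i\geq0}
 \frac{[-y]_i[y+\lambda+k]_i[-x]_i[x+\rho+k]_i}{[1]_i[k]_i[s+u]_i[s-u]_i},\\
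 P(\zeta,\xi)&=\prod_{j=1}^Mp(\zeta_j,\xi_j;h_{j-1}^-,h_{j+1}^+,k_j).
\end{split}
\end{equation}
Let $s_j=\frac12(h_{j-1}^-+h_{j+1}^++k_j+1)$ be the value of $s$ in the $j$-th factor,
and let $t_j=\frac12(h_j^-+h_{j+1}^++1)$. Then
\begin{equation}\label{eq:t}
 s_j+\xi_j=t_{j-1},\qquad s_j+\zeta_j=t_j.
\end{equation}

\begin{lemma}\label{lem:normal}
The function $P^v_\AW$ equals $P$ times a function of $|\zeta|$ and $|\xi|$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:convert}, with $q^{-1}$ in place of $q$ for the second prefactor of
$p_\AW$. Inside the series all extra factors cancel, and we get
\[
 p_\AW=(q^{-1}-q)^x(q-q^{-1})^y\,q^{u(x+y)}\,q^{\binom{s+x}2-\binom{s+y}2}\,p.
\]
By \eqref{eq:t}, the last exponents add up over the sites to
$\binom{t_0}2-\binom{t_M}2$. Here $t_0$ depends only on $|\xi|$, and $t_M$ only on $|\zeta|$.
\end{proof}

\subsection{Contiguous relations}
For $n\in\Z_{\geq0}$, $z,\lambda,\rho\in\R$ and $k>0$, and with $s$ as above, define
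\begin{equation}\label{eq:R}
 R_n(z,\lambda;\rho,k)=[s+u]_n[s-u]_n\sum_{i=0}^n
 \frac{[-n]_i[n+\lambda+k]_i\big[\frac{k+\rho-z}2\big]_i\big[\frac{k+\rho+z}2\big]_i}
 {[1]_i[k]_i[s+u]_i[s-u]_i}.
\end{equation}
Either argument of $p$ can serve as the degree:
\begin{equation}\label{eq:pR}
 p(y,x;\lambda,\rho,k)=\frac{[s+u]_x}{[s+u]_y}R_y(\rho+2x+k,\lambda;\rho,k)
 =\frac{[s-u]_y}{[s-u]_x}R_x(\lambda+2y+k,\rho;\lambda,k).
\end{equation}
In the rest of this section we fix $z$ and $\lambda$ and write $R_n(\rho,k)$. Up to a
factor independent of $\rho$, this is the Askey--Wilson polynomial in base $q^2$ with
variable $\frac12(q^z+q^{-z})$ and parameters
$(q^{k+\rho},q^{k-\rho},vq^{\lambda+1},v^{-1}q^{\lambda+1})$. Its familiar symmetry in
the first two parameters \cite[Section 7.5]{GR} reads
\begin{equation}\label{eq:even}
 R_n(-\rho,k)=R_n(\rho,k);
\end{equation}
see Appendix \ref{app:even} for a proof. We also need the following two even functions of $t$:
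\[
 \br t=\big[\tfrac t2+u\big]\big[\tfrac t2-u\big],\qquad
 \psi_z(t)=\big[\tfrac{z+t}2\big]\big[\tfrac{z-t}2\big].
\]

\begin{lemma}\label{lem:contig}
Let $h=\lambda+2n+k$ and $R_{-1}=0$. For either choice of sign,
\begin{align}
 R_{n+1}(\rho,k)-\br{h+1\pm\rho}R_n(\rho,k)
 &=\frac{[h+1]}{[k]}\,\psi_z(k\pm\rho)\,R_n(\rho\pm1,k+1),\label{eq:A}\\[2pt]
 \begin{split}
 [k][h]\,R_n(\rho\pm1,k)&=[n+k][n+\lambda+k]\,R_n(\rho,k+1)\\
 &\qquad-\br{h\pm\rho}\,[n][n+\lambda]\,R_{n-1}(\rho,k+1).
 \end{split}\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Let $S_n(\rho,k)$ be the sum in \eqref{eq:R}, and put $b=n+\lambda+k$. We prove the
relations with the upper sign term by term.

By \eqref{eq:basic} we have $[n+1][b+i]-[n+1-i][b]=[i][h+1]$. Hence, for $i\geq1$,
\[
 [-n-1]_i[b+1]_i-[-n]_i[b]_i=-[i][h+1]\,[-n]_{i-1}[b+1]_{i-1}.
\]
Shifting the summation index by one gives
\[
 S_{n+1}(\rho,k)-S_n(\rho,k)=\frac{[h+1]\,\psi_z(k+\rho)}{[k][s+u][s-u]}\,S_n(\rho+1,k+1).
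\]
Multiply by $[s+u]_{n+1}[s-u]_{n+1}$. Since $s+n=\frac12(h+1+\rho)$, this is \eqref{eq:A}.

Again by \eqref{eq:basic}, we have $[k+i][h]=[n+k][b+i]-[n-i][n+\lambda]$. Multiplying by
$[-n]_i[b]_i/[k+1]_i$ gives
\[
 [k][h]\frac{[-n]_i[b]_i}{[k]_i}
 =[n+k][b]\frac{[-n]_i[b+1]_i}{[k+1]_i}-[n][n+\lambda]\frac{[1-n]_i[b]_i}{[k+1]_i}.
\]
The remaining factors in the $i$-th terms of $S_n(\rho+1,k)$, $S_n(\rho,k+1)$ and
$S_{n-1}(\rho,k+1)$ coincide, with $s'=s+\frac12$ in the role of $s$. Insert these factors,
sum over $i$ and multiply by $[s'+u]_n[s'-u]_n$. Since $s'+n-1=\frac12(h+\rho)$, this is
\eqref{eq:B}.

For the lower sign, replace $\rho$ by $-\rho$ and use \eqref{eq:even}.
\end{proof}

\section{Proof of the duality}\label{sec:proof}

\subsection{Factoring the generators on two sites}
Let $M=2$, $e_1=(1,0)$ and $e_2=(0,1)$. For a function $f$ on $\Z_{\geq0}^2$ and
$\mathsf X\in\{\sL,\sR\}$, define
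\begin{align*}
 (\nabla f)(\eta)&=f(\eta+e_1)-f(\eta+e_2),\\
 (B^{\mathsf X}f)(\eta)&=C_1^{\mathsf X,+}(\eta)f(\eta-e_1)-C_2^{\mathsf X,-}(\eta)f(\eta-e_2).
\end{align*}
A term that removes a particle from an empty site has coefficient zero and is omitted.
Comparing with \eqref{eq:gen}, we see that
\begin{equation}\label{eq:factor}
 L^\sL=-B^\sL\nabla,\qquad L^\sR=-B^\sR\nabla.
\end{equation}
Let $\widetilde P$ be the function $P$ with $(k_1,k_2)$ replaced by $(k_1+1,k_2+1)$
everywhere, including in the heights.

\begin{proposition}\label{prop:key}
The function
\[
 Q(\zeta,\xi)=\frac{[\lambda+2\zeta_1+k_1+1]\,[\rho+2\xi_2+k_2+1]}{[k_1][k_2]}\,\widetilde P(\zeta,\xi)
\]
satisfies $\nabla_\zeta P=B^\sR_\xi Q$ and $\nabla_\xi P=B^\sL_\zeta Q$.
\end{proposition}

\begin{proof}
The substitution
$(\zeta,\xi,\lambda,\rho,\vec k,u)\mapsto(\xi^\rev,\zeta^\rev,\rho,\lambda,\vec k^\rev,-u)$
leaves $P$ and $Q$ unchanged. It exchanges $e_1$ with $e_2$, and it sends
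$C_1^{\sR,+}$ to $C_2^{\sL,-}$ and $C_2^{\sR,-}$ to $C_1^{\sL,+}$. So it turns
$\nabla_\zeta$ into $-\nabla_\xi$ and $B_\xi^\sR$ into $-B_\zeta^\sL$, and it suffices to
prove the first identity.

Fix $\zeta$ and $\xi$, and put
\[
 n=\zeta_1,\qquad m=\xi_2,\qquad \ell=\lambda+2n+k_1+1,\qquad r=\rho+2m+k_2,\qquad
 \gamma_\pm=\br{\ell\pm r}.
\]
The identity involves two values of $P$ and two of $\widetilde P$. All four have the same
outer heights $h_1^+=z$ and $h_2^-=z'$, where $z=r+2\xi_1+k_1$ and
$z'=\ell+2\zeta_2+k_2+1$. Hence they also have the same $t_0$ and $t_2$. Write
\[
 F_i(a,k)=R_i(z,\lambda;a,k),\qquad G_i(a,k)=R_i(z',\rho;a,k).
\]
Use the first form of \eqref{eq:pR} at site $1$ and the second form at site $2$. By
\eqref{eq:t}, the two quotients in front multiply to
$[t_1+u]_{t_0-t_1}[t_1-u]_{t_2-t_1}$. Let $\kappa\neq0$ be the value of this product at
$t_1=\frac12(\ell+r)+1$. Since $[a]_{i+1}=[a][a+1]_i$ for all $i\in\Z$, its value at
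$t_1=\frac12(\ell+r)$ is $\kappa\gamma_+$. Reading off the inner heights $h_2^+$ and
$h_1^-$, we obtain
\begin{equation}\label{eq:four}
\begin{aligned}
 P(\zeta+e_1,\xi)&=\kappa\,F_{n+1}(r,k_1)\,G_m(\ell+1,k_2),\\
 P(\zeta+e_2,\xi)&=\kappa\gamma_+\,F_n(r,k_1)\,G_m(\ell-1,k_2),\\
 \widetilde P(\zeta,\xi-e_1)&=\kappa\,F_n(r+1,k_1+1)\,G_m(\ell,k_2+1)&&(\xi_1\geq1),\\
 \widetilde P(\zeta,\xi-e_2)&=\kappa\gamma_+\,F_n(r-1,k_1+1)\,G_{m-1}(\ell,k_2+1)&&(\xi_2\geq1).
\end{aligned}
\end{equation}

Now apply \eqref{eq:A} to $F$, where $h+1=\ell$, and \eqref{eq:B} to $G$, where $h=r$.
Because $\br{r\pm\ell}=\br{\ell\pm r}$, the same coefficients $\gamma_\pm$ appear at both
sites. Abbreviating $F_i=F_i(r,k_1)$, we have
\[
 F_{n+1}-\gamma_\pm F_n=\frac{[\ell]}{[k_1]}f_\pm,\qquad
 [k_2][r]\,G_m(\ell\pm1,k_2)=g_+-\gamma_\pm g_-,
\]
where
\begin{align*}
 f_+&=[\xi_1][\xi_1+r+k_1]\,F_n(r+1,k_1+1),& g_+&=[\xi_2+k_2][\xi_2+\rho+k_2]\,G_m(\ell,k_2+1),\\
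 f_-&=[\xi_1+k_1][\xi_1+r]\,F_n(r-1,k_1+1),& g_-&=[\xi_2][\xi_2+\rho]\,G_{m-1}(\ell,k_2+1).
\end{align*}
Substitute this in the first two lines of \eqref{eq:four} and regroup:
\begin{equation}\label{eq:regroup}
\begin{split}
 \frac{[k_2][r]}{\kappa}\,\nabla_\zeta P
 &=F_{n+1}(g_+-\gamma_+g_-)-\gamma_+F_n(g_+-\gamma_-g_-)\\
 &=(F_{n+1}-\gamma_+F_n)\,g_+-\gamma_+(F_{n+1}-\gamma_-F_n)\,g_-\\
 &=\frac{[\ell]}{[k_1]}\,(f_+g_+-\gamma_+f_-g_-).
\end{split}
\end{equation}
The four brackets in $f_+g_+$ form the numerator of $C_1^{\sR,+}(\xi)$, and those in
$f_-g_-$ form the numerator of $C_2^{\sR,-}(\xi)$. So the last two lines of
\eqref{eq:four} give
\begin{align*}
 \kappa f_+g_+&=[r][r+1]\,C_1^{\sR,+}(\xi)\,\widetilde P(\zeta,\xi-e_1),\\
 \kappa\gamma_+f_-g_-&=[r][r-1]\,C_2^{\sR,-}(\xi)\,\widetilde P(\zeta,\xi-e_2).
\end{align*}
Both sides of the first line are zero if $\xi_1=0$, and both sides of the second are zero
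if $\xi_2=0$. Inserting these in \eqref{eq:regroup} yields
\[
 \nabla_\zeta P=C_1^{\sR,+}(\xi)\frac{[\ell][r+1]}{[k_1][k_2]}\widetilde P(\zeta,\xi-e_1)
 -C_2^{\sR,-}(\xi)\frac{[\ell][r-1]}{[k_1][k_2]}\widetilde P(\zeta,\xi-e_2)
 =B^\sR_\xi Q.\qedhere
\]
\end{proof}

\begin{remark}
The choice of $Q$ was suggested by the Biedenharn--Elliott identity for $6j$-symbols; see
\cite[Theorem 4.10]{KV} for a formula of that type for Askey--Wilson polynomials. It plays
no part in the proof.
\end{remark}

\subsection{From two sites to the lattice}
It remains to combine the two identities and sum over the bonds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
As explained at the start of Section \ref{sec:AW}, we may take the parameters generic. By
Lemma \ref{lem:normal} it suffices to show $L^\sL_\zeta P=L^\sR_\xi P$. For $M=2$,
equation \eqref{eq:factor} and Proposition \ref{prop:key} give
\[
 L^\sL_\zeta P=-B^\sL_\zeta\nabla_\zeta P=-B^\sL_\zeta B^\sR_\xi Q
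 =-B^\sR_\xi B^\sL_\zeta Q=-B^\sR_\xi\nabla_\xi P=L^\sR_\xi P,
\]
since operators in different variables commute.

For general $M$, consider a jump between sites $j$ and $j+1$. The only height it changes
is $h_j^-$ in the left process, and $h_{j+1}^+$ in the right process. It therefore affects
only the factors $j$ and $j+1$ of $P$. These two factors, and the rates of the jumps across
this bond, are those of the two-site system with parameters $(k_j,k_{j+1})$ and generic
boundary values $h_{j-1}^-(\zeta)$ and $h_{j+2}^+(\xi)$. By the case $M=2$, the $j$-th
terms of $L^\sL_\zeta P$ and $L^\sR_\xi P$ in \eqref{eq:gen} agree. Summing over $j$
completes the proof.
\end{proof}

\appendix
\section{The parameter symmetry}\label{app:even}
We derive \eqref{eq:even} from \eqref{eq:A} with the upper sign, whose proof did not use
\eqref{eq:even}. On functions of $(\rho,k)\in\R\times\R_{>0}$, define
\[
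 (U_\pm f)(\rho,k)=\frac{\psi_z(k\pm\rho)}{[k]}f(\rho\pm1,k+1),\qquad N=U_--U_+-[\rho],
\]
where functions of $\rho$ and $k$ act by multiplication. The operators $U_+$ and $U_-$
commute, since the shift in $U_\pm$ preserves $k\mp\rho$. Regard $\ell=\lambda+2n+k+1$ as a
function of $k$. Then \eqref{eq:A} with the upper sign reads
\begin{equation}\label{eq:up}
 R_{n+1}=\big(\br{\ell+\rho}+[\ell]U_+\big)R_n.
\end{equation}
By \eqref{eq:basic}, both $\br{\ell+\rho+2}-\br{\ell+\rho}$ and
$[\ell+1][\rho+1]-[\ell][\rho]$ equal $[\ell+\rho+1]$. This gives the operator identities
\[
 N\br{\ell+\rho}=\br{\ell+\rho}N-[\ell+\rho+1]U_+,\qquad
 N[\ell]U_+=[\ell+1]U_+N+[\ell+\rho+1]U_+.
\]
Adding them shows that $NR_n=0$ implies $NR_{n+1}=0$. Moreover $NR_0=0$, because $R_0=1$
and $\psi_z(k-\rho)-\psi_z(k+\rho)=[k][\rho]$. So $NR_n=0$ for all $n$. Add $[\ell]NR_n$
to the right-hand side of \eqref{eq:up} and use
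$\br{\ell+\rho}-[\ell][\rho]=\br{\ell-\rho}$ to get
\begin{equation}\label{eq:down}
 R_{n+1}=\big(\br{\ell-\rho}+[\ell]U_-\big)R_n.
\end{equation}
If $R_n$ is even in $\rho$, then $\rho\mapsto-\rho$ exchanges the right-hand sides of
\eqref{eq:up} and \eqref{eq:down}, so $R_{n+1}$ is even as well. This proves
\eqref{eq:even} by induction.

\begin{thebibliography}{99}

\bibitem{Bo} A.~Borodin, \emph{Symmetric elliptic functions, IRF models, and dynamic
exclusion processes}, J. Eur. Math. Soc. \textbf{22} (2020), arXiv:1701.05239.

\bibitem{BC} A.~Borodin, I.~Corwin, \emph{Dynamic ASEP, duality and continuous
$q^{-1}$-Hermite polynomials}, Int. Math. Res. Not. (2020), arXiv:1705.01980.

\bibitem{CFGGR} G.~Carinci, C.~Franceschini, C.~Giardin\`a, W.~Groenevelt, F.~Redig,
\emph{Orthogonal dualities of Markov processes and unitary symmetries}, SIGMA \textbf{15}
(2019), arXiv:1812.08553.

\bibitem{CFG} G.~Carinci, C.~Franceschini, W.~Groenevelt, \emph{$q$-Orthogonal dualities
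for asymmetric particle systems}, Electron. J. Probab. \textbf{26} (2021), arXiv:2003.07837.

\bibitem{CGRS} G.~Carinci, C.~Giardin\`a, F.~Redig, T.~Sasamoto, \emph{Asymmetric
stochastic transport models with $\mathcal U_q(\mathfrak{su}(1,1))$ symmetry},
J. Stat. Phys. \textbf{163} (2016), 239--279.

\bibitem{CMVZ} N.~Cramp\'e, L.~Morey, L.~Vinet, M.~Zaimi, \emph{Contiguity relations for
finite families of orthogonal polynomials in the Askey scheme}, arXiv:2504.20802.

\bibitem{FG} C.~Franceschini, C.~Giardin\`a, \emph{Stochastic duality and orthogonal
polynomials}, arXiv:1701.09115.

\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge
University Press, 2004.

\bibitem{Gr} W.~Groenevelt, \emph{A quantum algebra approach to multivariate Askey--Wilson
polynomials}, Int. Math. Res. Not. (2021).

\bibitem{GW1} W.~Groenevelt, C.~Wagenaar, \emph{A generalized dynamic asymmetric exclusion
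process: orthogonal dualities and degenerations}, arXiv:2306.12318.

\bibitem{GW2} W.~Groenevelt, C.~Wagenaar, \emph{Quantum algebra approach to univariate and
multivariate rational functions of $q$-Racah type}, arXiv:2507.13483.

\bibitem{KM} E.~G.~Kalnins, W.~Miller, Jr., \emph{Symmetry techniques for $q$-series:
Askey--Wilson polynomials}, Rocky Mountain J. Math. \textbf{19} (1989), 223--230.

\bibitem{KJ} M.~Kenfack Nangho, K.~Jordaan, \emph{Structure relations of classical
orthogonal polynomials in the quadratic and $q$-quadratic variable}, SIGMA \textbf{14}
(2018), arXiv:1801.10554.

\bibitem{KV} H.~T.~Koelink, J.~Van der Jeugt, \emph{Convolutions for orthogonal
polynomials from Lie and quantum algebra representations}, SIAM J. Math. Anal. \textbf{29}
(1998), arXiv:q-alg/9607010.

\bibitem{Ro} H.~Rosengren, \emph{An elementary approach to $6j$-symbols (classical,
quantum, rational, trigonometric, and elliptic)}, Ramanujan J. \textbf{13} (2007), 131--166.

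\bibitem{W} C.~Wagenaar, \emph{Dynamic generalizations of the Asymmetric Inclusion
Process, Asymmetric Brownian Energy Process and their Dualities}, arXiv:2502.12709.

\end{thebibliography}
\end{document}
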